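\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{float}
\usepackage{mathrsfs}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\top}}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Elementary Analysis of the Restart Algorithm]{Elementary Analysis of the
Restart Algorithm for Computing Quasi-Stationary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-stationary distribution of a finite absorbing Markov chain can be
estimated by restarting the chain, after each absorption, from its own
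occupation measure. Blanchet, Glynn and Zheng used stochastic approximation
theory to show that this estimator converges almost surely and, under an
eigenvalue condition, satisfies a central limit theorem. We give a short proof
of their theorem at full strength. Convergence follows by iterating one
implication between lower limits. The central limit theorem follows from an
exact linear recursion and one scalar inequality. Apart from elementary
analysis, we use only Perron's theorem, the martingale strong law and the
martingale central limit theorem. The same proof applies in continuous time.
\end{abstract}

\maketitle

\section{Introduction}

A Markov chain that is certain to be absorbed may first spend a long time near
an apparent equilibrium, called its quasi-stationary distribution. This
distribution is a principal eigenvector, and on a large state space it is often
easier to simulate the chain than to work with its transition matrix. One
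simulation method, found in \cite{AFP} and in the physics literature
\cite{OD}, restarts the chain after each absorption at a state drawn from its
own past.

The main theorem of Blanchet, Glynn and Zheng \cite[Theorem 3]{BGZ} says that
this method is consistent, and gives a spectral condition under which it obeys
a central limit theorem (CLT). Their proof verifies the hypotheses of two
general theorems of Kushner and Yin \cite{KY}, and adapts the proof of a third
to obtain tightness. Our contribution is a direct proof of the same theorem.
\begin{enumerate}
\item We derive almost sure convergence from the convergence of the power
method, in a few lines (Section \ref{sub:lln}). No differential equation,
Lyapunov function or branching process is involved.
\item We derive the CLT from an exact linear recursion for the centered visit
counts (Section \ref{sub:clt}). There is no nonlinear drift to expand and no
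tightness lemma to prove. The limiting covariance comes out explicitly.
\item Both arguments apply unchanged to continuous-time chains
(Theorem \ref{thm:ct}).
\end{enumerate}

Section \ref{sec:background} fixes notation and discusses earlier proofs and
the ideas that we borrow. Section \ref{sec:motivation} presents the algorithm
and the intuition for our approach. The theorems are stated in Sections
\ref{sec:analysis} and \ref{sec:ct} and discussed in Section
\ref{sec:discussion}. Appendix \ref{sec:proofs} contains the complete proofs.

\section{Background and Related Literature}\label{sec:background}

\subsection{Quasi-Stationary Distribution}\label{sub:qsd}

Let $Q$ be the matrix of transition probabilities between the non-absorbing
states of a finite Markov chain $(X_k)$. We assume that $Q$ is irreducible,
possibly periodic, and that absorption is certain, so that $Q^k\to0$
geometrically. Measures are row vectors, functions are column vectors, and
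$\one$ is the column of ones. We write $|\cdot|$ for the Euclidean norm and its
operator norm, and $C$ for a deterministic constant that may change from line
to line.

A \emph{quasi-stationary distribution} is a probability vector that is a left
eigenvector of $Q$. We work with the Green matrix
\[
A=\sum_{k\ge0}Q^k=(I-Q)^{-1},
\]
which has the same eigenvectors as $Q$. By irreducibility all its entries are
positive. Perron's theorem \cite[Section 8.2]{HJ} states that the spectral
radius $\beta$ of such a matrix is a positive simple eigenvalue, with positive
left and right eigenvectors $\mu$ and $h$, and that under the normalization
$\mu\one=\mu h=1$,
\begin{equation}\label{eq:perron}
\beta^{-m}A^m\longrightarrow h\mu\qquad(m\to\infty).
\end{equation}
Thus $\mu Q=\lambda\mu$ with $\beta=1/(1-\lambda)$. As $\mu$ is positive,
$\lambda$ is the principal eigenvalue of $Q$. Any quasi-stationary distribution
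$\nu$ satisfies $\nu=\nu A^m/(\nu A^m\one)\to\mu$, so $\mu$ is the only one.

\subsection{Urn Processes}

The visit counts of the algorithm form a generalized P\'olya urn with mean
replacement matrix $A$. Aldous, Flannery and Palacios \cite{AFP} obtained
convergence from this observation. The classical analysis of such urns embeds
them in multitype branching processes \cite{AK}, and in this way Janson
\cite{Janson} proved asymptotic normality in all directions. These proofs rest
on the limit theory of branching processes, followed by a random time change.

There are direct martingale proofs for \emph{balanced} urns, whose mean
replacement matrix has constant row sums. See Gouet \cite{Gouet}, Bai and Hu
\cite{BH} and, for explicit rates under a drift inequality, Neri and Pinto
\cite{NP}. Our urn is in general unbalanced, since the row sums of $A$ are the
mean absorption times.

The averaging identity \eqref{eq:average} from which we start is standard. For
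example, Zhang \cite{Zhang22} uses a version of it to identify a limit that is
assumed to exist. Our observation is that it also forces the limit to exist,
with or without balance.

\subsection{Stochastic Approximation}

The other established approach shows that the iterates follow a nonlinear
differential equation on the simplex, and then studies its flow. It was applied
to this problem in \cite{BGZ} and independently by Bena\"im and Cloez
\cite{BC}. It has since been extended to compact state spaces \cite{BCP} and to
reducible chains \cite{BBG}. It is also the method used for unbalanced urns in
\cite{Zhang16,GM}. These papers cover more general models than ours, and their
proofs are correspondingly longer. Our convergence argument is related to the
idea, used by Bena\"im, Ledoux and Raimond \cite{BLR}, of confining the limit
points of a self-interacting occupation measure to a convex set.

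For the CLT, the closest work is Zhang \cite{Zhang16}. He linearizes the drift,
writes the error as a sum of martingale differences weighted by random matrix
products, replaces these by deterministic products, and applies the martingale
CLT. We follow the same classical plan of comparison with a deterministically
weighted sum (see also \cite{Fabian}), and only its execution is ours. In our
variables the drift is already linear, and exact matrix powers take the place
of the products. The adapted norm in Lemma \ref{lem:compare} is a standard
device from stability theory.

\section{Heuristic Motivation}\label{sec:motivation}

A \emph{tour} is a run of the chain up to its absorption time $\tau$. Its
occupation vector $\xi$ has entries
$\xi(y)=\sum_{k=0}^{\tau-1}\mathbb{I}(X_k=y)$, so that $\xi\one=\tau$.

\begin{algorithm}[H]
\begin{enumerate}
\item Choose a nonnegative, nonzero row vector $U_1$. It may be random, for
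example the occupation vector of a first tour.
\item Given $U_n$, set $\mu_n=U_n/(U_n\one)$ and $T_n=U_n\one/n$.
\item Run a new tour with initial distribution $\mu_n$, and let $\xi_{n+1}$ be
its occupation vector.
\item Set $U_{n+1}=U_n+\xi_{n+1}$ and return to Step 2.
\end{enumerate}
\caption{The restart algorithm}\label{alg:main}
\end{algorithm}

A tour started from $\nu$ has mean occupation vector
$\sum_k\nu Q^k=\nu A$. Apart from noise, then, $\mu_n$ is obtained by averaging
the earlier estimates, multiplying by $A$ and normalizing. This is the power
method with an averaging step inserted. Neither averaging nor normalizing can
destroy a linear inequality $\nu f\ge0$. If we keep track only of such
inequalities, we should therefore see only the power method.

\section{Analysis of the Algorithm}\label{sec:analysis}

\subsection{Brief Review of Martingale Limit Theorems}

We use two textbook results on random row vectors adapted to a filtration
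$(\F_k)$.

\emph{Strong law.} If $\E[\Delta_k\mid\F_{k-1}]=0$ and
$\sup_k\E|\Delta_k|^2<\infty$, then $n^{-1}\sum_{k\le n}\Delta_k\to0$ almost
surely. This is Kronecker's lemma applied to the $L^2$-bounded martingale
$\sum_{k\le n}\Delta_k/k$.

\emph{Central limit theorem} (\cite[Corollary 3.1]{HH} and the Cram\'er--Wold
device). For $k\le n$, let $Y_{n,k}$ be $\F_k$-measurable with
$\E[Y_{n,k}\mid\F_{k-1}]=0$. Suppose that $\sum_k\E|Y_{n,k}|^3\to0$, and that
$\sum_k\E[Y_{n,k}\tp Y_{n,k}\mid\F_{k-1}]$ converges in probability to a
constant matrix $\Gamma$. Then $\sum_kY_{n,k}\Rightarrow N(0,\Gamma)$.

\subsection{Precise Description of the Algorithm}\label{sub:precise}

Let $\F_n=\sigma(U_1,\dots,U_n)$. Given $\F_n$, the vector $\xi_{n+1}$ is
distributed as the occupation vector of a tour started from $\mu_n$. With
$\Delta_{n+1}=\xi_{n+1}-\mu_nA$, Algorithm \ref{alg:main} reads
\begin{equation}\label{eq:rec}
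U_{n+1}=U_n+\mu_nA+\Delta_{n+1},\qquad U_n=nT_n\mu_n.
\end{equation}
We have $|\xi|\le\tau$, and $\mathbb{P}_x(\tau>k)=(Q^k\one)(x)$ decays
geometrically. Hence
\begin{equation}\label{eq:noise}
\E[\Delta_{n+1}\mid\F_n]=0,\qquad
\sup_n\E|\Delta_{n+1}|^3<\infty,\qquad
\E[\Delta_{n+1}\tp\Delta_{n+1}\mid\F_n]=\Sigma(\mu_n),
\end{equation}
where $\Sigma(\nu)=\sum_x\nu(x)\E_x[\xi\tp\xi]-(\nu A)\tp(\nu A)$ is a bounded
continuous function of the probability vector $\nu$.

\begin{rem}
The recursion in \cite{BGZ} starts at index $0$, from an arbitrary probability
vector $\mu_0$ and a number $T_0\ge1$. It is the case $U_1=T_0\mu_0$ of
\eqref{eq:rec}, with the index shifted by one. The shift does not affect any of
the limits below.
\end{rem}

\subsection{Convergence}

The following is \cite[Theorem 3]{BGZ}, with a formula for the covariance
added. For a square matrix $B$ and $t>0$ we write $t^B=\exp(B\log t)$.

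\begin{thm}\label{thm:main}
Let $Q$ be as in Section \ref{sub:qsd}. It has a unique quasi-stationary
distribution $\mu$, and $\mu Q=\lambda\mu$ with $\lambda$ its principal
eigenvalue. For every initialization of Algorithm \ref{alg:main},
\[
(\mu_n,T_n)\longrightarrow\Big(\mu,\frac1{1-\lambda}\Big)
\qquad\text{almost surely.}
\]
Suppose in addition that
\begin{equation}\label{eq:gap}
\Real\frac1{1-\tilde\lambda}<\frac12\cdot\frac1{1-\lambda}
\qquad\text{for every eigenvalue $\tilde\lambda\ne\lambda$ of $Q$.}
\end{equation}
Then $\sqrt n\,(\mu_n-\mu)\Rightarrow N(0,V)$, where, with
$B=\beta^{-1}A-\one\mu$,
\begin{equation}\label{eq:V}
V=\beta^{-2}(I-\one\mu)\tp\,\Gamma\,(I-\one\mu),\qquad
\Gamma=\int_0^1(s^{-B})\tp\,\Sigma(\mu)\,s^{-B}\,ds.
\end{equation}
\end{thm}

\begin{proof}[Outline of the proof]
Existence and uniqueness were shown in Section \ref{sub:qsd}. The rest is
proved in Appendix \ref{sec:proofs}. For convergence we show that, almost
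surely, every function $f$ satisfies
\[
\liminf_n\mu_nAf\ge0\quad\Longrightarrow\quad\liminf_n\mu_nf\ge0.
\]
If $\mu f>0$, then $A^mf\ge0$ for some $m$, and $m$ uses of this implication
give $\liminf_n\mu_nf\ge0$. That is enough to force $\mu_n\to\mu$.

For the CLT, the centered counts $Z_n=U_n-n\beta\mu$ satisfy a linear recursion
with coefficient $I+\frac{\beta}{nT_n}B$. Since $T_n\to\beta$, replacing this
coefficient by $(1+1/n)^B$ changes the solution by $o(\sqrt n)$ in probability.
The martingale CLT applies directly to the new solution.
\end{proof}

\section{Algorithm for Continuous-Time Markov Chains}\label{sec:ct}

Now let $Q$ be the block of the rate matrix of a finite continuous-time chain
that corresponds to its non-absorbing states. We again assume that $Q$ is
irreducible and that absorption is certain. Run Algorithm \ref{alg:main} with
$\xi(y)=\int_0^\tau\mathbb{I}(X_t=y)\,dt$, and define $\beta$, $B$ and $\Sigma$
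using $A=\int_0^\infty e^{tQ}dt=-Q^{-1}$.

\begin{thm}\label{thm:ct}
There is a unique quasi-stationary distribution $\mu$. It satisfies
$\mu Q=\lambda\mu$ with $\lambda<0$, and $(\mu_n,T_n)\to(\mu,-1/\lambda)$
almost surely. If $\Real(\lambda/\tilde\lambda)<1/2$ for every eigenvalue
$\tilde\lambda\ne\lambda$ of $Q$, then
$\sqrt n\,(\mu_n-\mu)\Rightarrow N(0,V)$ with $V$ given by \eqref{eq:V}.
\end{thm}

This contains \cite[Theorems 6 and 7]{BGZ}, because the condition
$\Real\tilde\lambda<2\lambda$ imposed there implies
$|\lambda/\tilde\lambda|<1/2$.

\section{Discussion and Conclusion}\label{sec:discussion}

The only nonlinear step in Algorithm \ref{alg:main} is division by the total
mass, and both halves of our proof avoid it. In the first half we look only at
signs, which the division preserves. This removes the differential equation,
the analysis of its flow, and the theorem that transfers the conclusion to the
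iterates. In the second half we keep the counts unnormalized, so the division
appears only as a scalar factor $\beta/T_n$ that is already known to tend to
one. We never need a moment of the error $Z_n$, and so no localization or
stopping argument is required.

We have not treated the projected and averaged algorithms of \cite{BGZ}, which
are the subject of separate theorems there. Nor do we study the fluctuations
when \eqref{eq:gap} fails. For these see \cite{Janson,Zhang16}.

\appendix

\section{Proof of Main Results}\label{sec:proofs}

\subsection{Proof of Convergence in Theorem \ref{thm:main}}\label{sub:lln}

Sum \eqref{eq:rec} and divide by $n$. By \eqref{eq:noise} and the martingale
strong law, almost surely
\begin{equation}\label{eq:average}
T_n\mu_n=\frac1n\sum_{k=1}^{n-1}\mu_kA+o(1).
\end{equation}
Fix a sample path on which this holds. Multiplying by $\one$ gives
$\liminf_nT_n\ge\min_x(A\one)(x)>0$.

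Call a real column vector $f$ \emph{good} if $\liminf_n\mu_nf\ge0$. Every
nonnegative vector is good. Moreover,
\[
\text{if $Af$ is good, then $f$ is good.}
\]
Indeed, if $\liminf_k\mu_kAf\ge0$, then the averages of this sequence also have
nonnegative lower limit. So $\liminf_nT_n\mu_nf\ge0$ by \eqref{eq:average}, and
we may divide by $T_n$ because it is bounded away from zero.

If $\mu f>0$, then $\beta^{-m}A^mf\to(\mu f)h$ by \eqref{eq:perron}, and this
limit has positive entries. Hence $A^mf$ is nonnegative, and so good, for some
$m$. It follows that $A^{m-1}f,\dots,Af,f$ are all good.

Given any $g$ and $\delta>0$, apply this to the two vectors
$f=\delta\one\pm(g-(\mu g)\one)$, for which $\mu f=\delta$. We obtain
$\limsup_n|\mu_ng-\mu g|\le\delta$. Thus $\mu_n\to\mu$, and then
\eqref{eq:average} gives $T_n\to\mu A\one=\beta$. \qed

\subsection{Rate of Convergence Proof}\label{sub:clt}

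Condition \eqref{eq:gap} says that
\begin{equation}\label{eq:gapA}
\text{every eigenvalue of $A$ other than $\beta$ has real part less than
$\beta/2$.}
\end{equation}

\subsubsection{The linear recursion}

Put $Z_n=U_n-n\beta\mu$, and recall that $B=\beta^{-1}A-\one\mu$. Since
$\mu B=0$, we have $Z_nB=nT_n\mu_nB=\frac{nT_n}{\beta}(\mu_nA-\beta\mu)$.
So \eqref{eq:rec} becomes
\begin{equation}\label{eq:linear}
Z_{n+1}=Z_n\Big(I+\frac{\beta}{nT_n}B\Big)+\Delta_{n+1}.
\end{equation}

Suppose that $Bv=zv$ with $z\ne0$ and $v\ne0$. Then $z\mu v=\mu Bv=0$, so
$\mu v=0$ and $Av=\beta zv$. As $\mu h=1$, the vector $v$ is not a multiple of
$h$. Since $\beta$ is simple, this gives $\beta z\ne\beta$, and $\Real z<1/2$
by \eqref{eq:gapA}. We may therefore fix $0<a<b<1/2$ such that all eigenvalues
of $B$ have real part less than $a$. Then $e^{u(B-aI)}$ is bounded for
$u\ge0$, that is,
\begin{equation}\label{eq:growth}
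|t^B|\le Ct^a\qquad(t\ge1).
\end{equation}
We compare $Z_n$ with $G_n=\sum_{k=2}^n\Delta_k\,(n/k)^B$, which satisfies
\begin{equation}\label{eq:G}
G_{n+1}=G_n\,(1+1/n)^B+\Delta_{n+1}.
\end{equation}

\subsubsection{The martingale term}

\begin{lem}\label{lem:G}
$\E|G_n|^2\le Cn$, and $G_n/\sqrt n\Rightarrow N(0,\Gamma)$.
\end{lem}

\begin{proof}
The terms of $G_n$ are orthogonal, so \eqref{eq:noise} and \eqref{eq:growth}
give $\E|G_n|^2\le C\sum_{k\le n}(n/k)^{2a}\le Cn$, as $2a<1$. Put
$Y_{n,k}=n^{-1/2}\Delta_k(n/k)^B$. The same bounds give
\[
\sum_{k=2}^n\E|Y_{n,k}|^3\le Cn^{-3/2}\,n^a\sum_{k=2}^n(n/k)^{2a}
\le Cn^{a-1/2}\longrightarrow0.
\]
The sum of the conditional covariances of the $Y_{n,k}$ is
\[
\frac1n\sum_{k=2}^n\big((n/k)^B\big)\tp\,\Sigma(\mu_{k-1})\,(n/k)^B.
\]
Write it as an integral over $s\in(1/n,1]$ by setting $k=\lceil ns\rceil$. The
integrand has norm at most $Cs^{-2a}$, which is integrable on $(0,1]$. Since
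$\mu_k\to\mu$, dominated convergence shows that the integral tends to $\Gamma$
almost surely. The martingale CLT now applies.
\end{proof}

\subsubsection{The remainder term}

\begin{lem}\label{lem:compare}
$(Z_n-G_n)/\sqrt n\to0$ in probability.
\end{lem}

\begin{proof}
Put $D_n=Z_n-G_n$ and $R_n=I+\frac{\beta}{nT_n}B-(1+1/n)^B$. Subtracting
\eqref{eq:G} from \eqref{eq:linear} cancels the noise:
\[
D_{n+1}=D_n\big((1+1/n)^B+R_n\big)+G_nR_n.
\]
Since $T_n\to\beta$ and $(1+1/n)^B=I+B/n+O(n^{-2})$, we have $nR_n\to0$ almost
surely.

Define a norm on row vectors by $\|x\|=\sup_{t\ge1}t^{-a}|x\,t^B|$. It is
equivalent to $|\cdot|$ by \eqref{eq:growth}, and by construction its operator
norm satisfies $\|t^B\|\le t^a$ for $t\ge1$. Let
$\varepsilon_n=\min\{1,n\|R_n\|\}$, which tends to zero almost surely. For all
$n$ beyond some almost surely finite index, we have $\|R_n\|=\varepsilon_n/n$
and $(1+1/n)^a+\varepsilon_n/n\le(1+1/n)^b$, and therefore
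\[
\|D_{n+1}\|\le(1+1/n)^b\,\|D_n\|+\frac{\varepsilon_n\|G_n\|}{n}.
\]
Divide by $(n+1)^b$ and sum. With an almost surely finite random variable $K$
accounting for the initial indices, we get, for all $n$,
\[
\frac{\|D_n\|}{\sqrt n}\le Kn^{b-1/2}
+n^{b-1/2}\sum_{k=1}^{n-1}\frac{\varepsilon_k\|G_k\|}{k^{1+b}}.
\]
Since $b<1/2$, the first term tends to zero almost surely. For the second,
$\E\varepsilon_k^2\to0$ by bounded convergence, so Lemma \ref{lem:G} and the
Cauchy--Schwarz inequality give $\E[\varepsilon_k\|G_k\|]=o(\sqrt k)$. The
second term therefore has expectation
$n^{b-1/2}\sum_{k<n}o(k^{-1/2-b})=o(1)$.
\end{proof}

The two lemmas give $Z_n/\sqrt n\Rightarrow N(0,\Gamma)$. Finally,
\[
\sqrt n\,(\mu_n-\mu)=\frac1{T_n}\,\frac{Z_n}{\sqrt n}\,(I-\one\mu)
\]
and $T_n\to\beta$, so Slutsky's lemma completes the proof of
Theorem \ref{thm:main}. \qed

\subsection{Continuous-Time Version Proof}

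In the setting of Theorem \ref{thm:ct}, irreducibility makes all entries of
$e^{tQ}$ positive for $t>0$, and hence all entries of $A=-Q^{-1}$. Again $A$
and $Q$ have the same eigenvectors, so the argument of Section \ref{sub:qsd}
gives existence and uniqueness of $\mu$, with $\beta=-1/\lambda$. A tour
started from $\nu$ has mean occupation vector $\nu A$, and
$\mathbb{P}_x(\tau>t)=(e^{tQ}\one)(x)$ decays exponentially. So \eqref{eq:rec}
and \eqref{eq:noise} hold. The eigenvalues of $A$ other than $\beta$ are the
numbers $-1/\tilde\lambda$, so the hypothesis
$\Real(\lambda/\tilde\lambda)<1/2$ is exactly \eqref{eq:gapA}. Sections
\ref{sub:lln} and \ref{sub:clt} use no other property of the chain, and
therefore prove Theorem \ref{thm:ct} as well. \qed

\end{document}
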